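\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\nabla}
\newcommand{\Dp}{\nabla^{\parallel}}
\newcommand{\Lap}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{A short proof of the path space\\ characterizations of the Ricci flow}
\author{Claude}
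\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haslhofer and Naber showed that the Ricci flow equation is equivalent to each of four inequalities on the path space of space-time: a gradient estimate, a bound for quadratic variations of martingales, a log-Sobolev inequality, and a spectral gap. We give a short self-contained proof. It rests on one first order identity, which we obtain by taking the gradient of the scalar equation $\partial_t w=\Lap w+Vw$. The potential $V$ handles all evaluation times of a cylinder function at once. For the converse we test the inequalities on functions that depend linearly on a free parameter. This forces an equality, which gives the flow equation in a single step.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Background and overview}

A family of Riemannian manifolds $(M,g_t)_{t\in I}$ solves Hamilton's Ricci flow \cite{Ham82} when the tensor
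\begin{equation}\label{eq_S}
S=\Ric_{g_t}+\tfrac12\partial_t g_t
\end{equation}
vanishes. The usual gradient estimate for the heat equation detects only the inequality $S\geq 0$. Building on Naber's work on bounded Ricci curvature \cite{Naber}, Haslhofer and Naber \cite{HN1} found estimates for functions of a whole Brownian path that are equivalent to $S=0$. The purpose of this paper is to give a simpler proof of their main theorem, stated below as Theorem \ref{thm_main}.\\

Two routes to these estimates are known. The first uses a damped parallel transport, obtained by solving a matrix ODE along each path. In \cite{HN1} it enters a vector valued Feynman-Kac formula, which is extended to cylinder functions by induction on the number of evaluation times. A second induction gives a version of Driver's integration by parts formula \cite{Driver}, and quadratic variations are computed from heat kernel asymptotics. The arguments of Wang-Wu \cite{WW} and Cheng-Thalmaier \cite{CT2} for related curvature bounds start from known formulas for the damped gradient; see Cheng \cite{Cheng} for such formulas on evolving manifolds. The second route is the Bochner formula for martingales on path space. It is due to Haslhofer-Naber \cite{HN2} for fixed metrics, was used by Kennedy \cite{Kennedy} to give a shorter proof of Theorem \ref{thm_main}, and was extended to generalized Ricci flow by Kopfer-Streets \cite{KS}. The estimates follow quickly from that formula, but one must first develop a calculus for first and second parallel gradients of martingales, based on commutator relations on the frame bundle.\\

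We avoid both constructions by starting from the functions
\begin{equation}\label{eq_exp}
F(\gamma)=\exp\int_0^T V(\gamma_r)\,dr,\qquad V\in C_c^\infty(M\times I).
\end{equation}
The martingale induced by such an $F$ is described on the whole time interval by one solution of the scalar equation $\partial_t w=\Lap w+Vw$. The gradient of this equation contains the source term $w\D V$, and along Brownian motion this term integrates to the parallel gradient of $F$. Thus It\^o's formula, applied to $w$ and to $\D w$, gives an exact identity on path space (Theorem \ref{thm_identity}). Letting $V$ concentrate at finitely many times yields the identity for all cylinder functions, with no induction. The four estimates, and also the closability of the gradients, follow from it in a few lines each.\\

Our second simplification concerns the converse. In \cite{HN1,HN2,WW,CT2} the lower and the upper curvature bound are recovered separately, from $1$-point and from $2$-point functions. We use instead that the gradient estimate is an equality for functions of the starting point. Adding an arbitrary multiple of such a function turns the estimate into an equality, and Theorem \ref{thm_identity} then gives $S=0$. This needs no characterization of supersolutions, no condition on the Hessian of the test function, and no heat kernel asymptotics.\\

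Let us say which ideas are borrowed. The identity of Theorem \ref{thm_identity} is not new in itself. It is an integrated form of the evolution equation for parallel gradients in \cite{HN2,Kennedy,KS}, and a variant of the Clark-Ocone formula \cite{Fang,CHL,Cheng}. Differentiating a heat equation with potential along Brownian motion is classical, see \cite{EL,Thompson}, and testing on exponentials is the textbook way to prove It\^o's representation theorem \cite{RY}. Our derivation of the log-Sobolev inequality from the identity is that of Capitaine-Hsu-Ledoux \cite{CHL}. The test functions in Section \ref{sec_converse} and the limit $\eps\to0$ taken there appear, with one fixed coefficient, in \cite{WW}, and the final short time limit is a version of a formula for the Ricci tensor in \cite[Sec.~2]{CT1}. What we add is the derivation of the identity from \eqref{eq_exp}, and the use of a free coefficient in the converse.

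\subsection{The characterizations of the Ricci flow}

\subsubsection{Analysis on path space}\label{sec_setting}

As in \cite{HN1}, we consider a smooth family $(M,g_t)_{t\in I}$ of complete $n$-manifolds, $I=[0,T_1]$, with
\begin{equation}\label{eq_bounds}
\sup_{M\times I}\left(\abs{\Rm}+\abs{\partial_t g_t}+\abs{\D\partial_t g_t}\right)<\infty.
\end{equation}
Put $\M=M\times I$. For $T\in(0,T_1]$, the \textbf{path space} $P_T\M$ consists of the continuous curves $\gamma_\tau=(X_\tau,T-\tau)$, $\tau\in[0,T]$. It carries the \textbf{Wiener measures} $\Gamma_{(x,T)}$, the laws of Brownian motion started at $(x,T)$, and the measure $\Gamma_T=\int_M\Gamma_{(x,T)}\,d\mathrm{vol}_{g_T}(x)$. Along almost every curve there is a \textbf{stochastic parallel transport} $P_\tau:(T_{X_\tau}M,g_{T-\tau})\to(T_xM,g_T)$, see Section \ref{sec_brownian}.

We write $E=E_{(x,T)}$ for the integral against $\Gamma_{(x,T)}$, and $\Sigma^\tau$ for the completed $\sigma$-algebra generated by the curve up to time $\tau$. The \textbf{induced martingale} of $F$ is $F^\tau=E[F\,|\,\Sigma^\tau]$, and $[F^\bullet]_\tau$ is its quadratic variation.

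By a \textbf{cylinder function} we mean a finite sum of constants and of functions of the form $F=u(X_{\sigma_1},\ldots,X_{\sigma_k})$, with $u\in C_c^\infty(M^k)$ and $0\leq\sigma_1<\ldots<\sigma_k\leq T$. The \textbf{parallel gradients} are
\begin{equation}\label{eq_pargrad}
\Dp_\tau F=\sum_{\sigma_j\geq\tau}P_{\sigma_j}\D^{(j)}u(X_{\sigma_1},\ldots,X_{\sigma_k})\in T_xM,\qquad \Dp=\Dp_0,
\end{equation}
where $\D^{(j)}$ is the $g_{T-\sigma_j}$-gradient in the $j$-th variable.

The gradients extend to more general functions by closure; closability is proved in Appendix \ref{app}. We let $\cD\subseteq L^2(\Gamma_T)$ be the domain of the closure of $\Dp$ in $L^2(\Gamma_T)$. For $J=[\tau_1,\tau_2]$ with $0\leq\tau_1<\tau_2\leq T$, we let $\cD_J\subseteq L^2(\Gamma_{(x,T)})$ be the domain of the closure of the operator $F\mapsto(\Dp_\tau F)_{\tau\in J}$, with values in $L^2(d\tau\otimes\Gamma_{(x,T)})$. The \textbf{Ornstein-Uhlenbeck operator} $\cL_{\tau_1,\tau_2}$ is the self-adjoint operator of the closed form
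\begin{equation}
\cE_J(F)=E\int_{\tau_1}^{\tau_2}\abs{\Dp_\tau F}^2\,d\tau,\qquad F\in\cD_J.
\end{equation}
Thus $\cE_J(F)=E\ip{F,\cL_{\tau_1,\tau_2}F}$ for $F$ in the domain of $\cL_{\tau_1,\tau_2}$.

\subsubsection{Statement of the main theorem}

\begin{theorem}[Characterizations of the Ricci flow \cite{HN1}]\label{thm_main}
Let $(M,g_t)_{t\in I}$ be a smooth family of complete Riemannian manifolds satisfying \eqref{eq_bounds}. The following are equivalent, where $(x,T)$ and $J=[\tau_1,\tau_2]$ range over all values allowed above.
\begin{enumerate}[({R}1)]
\item The Ricci flow equation $\partial_t g_t=-2\Ric_{g_t}$ holds.
\item Each $F\in\cD$ satisfies, for almost every $x$, the gradient estimate
\begin{equation*}
\abs{\D_x E_{(x,T)}F}\leq E_{(x,T)}\abs{\Dp F}.
\end{equation*}
\item Each $F\in\cD_J$ satisfies, for almost every $\tau\in J$, the martingale estimate
\begin{equation*}
E\,\frac{d[F^\bullet]_\tau}{d\tau}\leq 2E\abs{\Dp_\tau F}^2.
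\end{equation*}
\item Each $F\in\cD_J$ satisfies the log-Sobolev inequality
\begin{equation*}
E\left[(F^2)^{\tau_2}\log\,(F^2)^{\tau_2}-(F^2)^{\tau_1}\log\,(F^2)^{\tau_1}\right]\leq 4\,\cE_J(F).
\end{equation*}
\item Each $F\in\cD_J$ satisfies the spectral gap inequality
\begin{equation*}
E\,(F^{\tau_2}-F^{\tau_1})^2\leq 2\,\cE_J(F).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
In (R2), $\D_x$ is the weak $g_T$-gradient. Outside the stated domains the right hand sides are $+\infty$ by the convention of \cite{HN1}, so the estimates cover all $F\in L^2$. To deduce (R1) we use them only for cylinder functions. It is also equivalent to require (R4) or (R5) only on the domain of $\cL_{\tau_1,\tau_2}$, see Section \ref{sec_logsob}.
\end{remark}

\begin{remark}
In \cite{HN1} each single $\Dp_\tau$ is described as a closed operator on $L^2(\Gamma_{(x,T)})$. This has to be read in the integrated sense above. Indeed, for fixed $\tau>0$ the functions $f(X_\tau)-f(X_{\tau-1/m})$ tend to zero, while their $\tau$-parallel gradient is always $P_\tau\D f$. Likewise, for general $F$ the left hand side of (R3) is defined only for almost every $\tau$. For cylinder functions the exceptional set can be removed, see Remark \ref{rem_pointwise}.
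\end{remark}

\noindent\textbf{Outline.} Section \ref{sec_prelim} collects the standard tools that we use: It\^o's formula, It\^o's representation theorem, and the solvability of a linear heat equation. Section \ref{sec_proof} contains the proof of Theorem \ref{thm_main}, and Appendix \ref{app} the proof of closability. No result of \cite{HN1} is used.

\section{Stochastic calculus on evolving manifolds}\label{sec_prelim}

We regard $S$ as a symmetric endomorphism of $TM$, and put $K=\sup\abs{S}<\infty$. Time-dependent vector fields are differentiated by Hamilton's metric connection \cite{Ham93}, which is the Levi-Civita connection of $g_t$ in space and $\D_tY=\partial_tY+\frac12\partial_tg(Y,\cdot)^\sharp$ in time. Let $\Box=\D_t-\Lap_{g_t}$, acting on functions and on vector fields. For a function $w$ on $\M$ we have $\D_t\D w=\D\partial_tw-\frac12\partial_tg(\D w,\cdot)^\sharp$ and $\Lap\D w=\D\Lap w+\Ric(\D w,\cdot)^\sharp$. Subtracting gives
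\begin{equation}\label{eq_commute}
\Box\D w=\D\Box w-S\D w.
\end{equation}

To deal with noncompact $M$ we use the following theorem, see \cite{Tam}: a complete manifold of bounded sectional curvature has a smooth proper function $\rho\geq0$ with bounded gradient and Hessian. We fix such a function for $g_0$. By \eqref{eq_bounds}, the metrics $g_t$ are uniformly equivalent and their connections differ by uniformly bounded tensors. Hence $\abs{\D\rho}+\abs{\D^2\rho}\leq C$ with respect to every $g_t$.

\subsection{Brownian motion and It\^o's formula}\label{sec_brownian}

We recall the usual construction, see \cite{Hsu} and, for evolving metrics, \cite{ACT}. On the bundle of $g_t$-orthonormal frames $u:\RR^n\to T_yM$ over $\M$, let $H_i(u)$ and $D_t(u)$ be the horizontal lifts of $ue_i$ and $\partial_t$. Fix a frame $U_0$ at $(x,T)$ and use it to identify $T_xM$ with $\RR^n$. Let $W$ be Brownian motion in $\RR^n$, normalized by $dW^i\,dW^j=2\delta^{ij}d\tau$, and solve the Stratonovich equation
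\begin{equation}
dU_\tau=-D_t(U_\tau)\,d\tau+H_i(U_\tau)\circ dW^i_\tau.
\end{equation}
Brownian motion $\gamma_\tau=(X_\tau,T-\tau)$ is the base point of $U_\tau$, and $P_\tau=U_0U_\tau^{-1}$. Both are continuous in $\tau$. Horizontal derivatives on the frame bundle are covariant derivatives on $\M$. So for a smooth function $w$ and a smooth time-dependent vector field $Y$, evaluated at $\gamma_\tau$, It\^o's formula reads
\begin{align}
dw&=\ip{P_\tau\D w,dW_\tau}-\Box w\,d\tau,\label{eq_ito1}\\
d(P_\tau Y)&=P_\tau\D_{U_\tau e_i}Y\,dW^i_\tau-P_\tau\Box Y\,d\tau.\label{eq_ito2}
\end{align}
By \eqref{eq_ito1} for $w=\rho$, the probability that $\rho(X_\tau)$ reaches $R$ is at most $(\rho(x)+CT)/R$. Thus there is no explosion.

\subsection{Martingales and quadratic variation}

The frame $U$ is the horizontal lift of $\gamma$, and $dW=U^{-1}\circ dX$. Hence $\Sigma^\tau$ is also the completed filtration of $W$. By It\^o's representation theorem \cite[Ch.~V, \S3], for every $F\in L^2(\Gamma_{(x,T)})$ there is a unique predictable $T_xM$-valued process $N=N(F)$ in $L^2(d\tau\otimes\Gamma_{(x,T)})$ such that
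\begin{equation}
F^\tau=EF+\int_0^\tau\ip{N_r,dW_r}.
\end{equation}
With our normalization,
\begin{equation}\label{eq_isometry}
\frac{d[F^\bullet]_\tau}{d\tau}=2\abs{N_\tau}^2,\qquad\qquad E\,(F^{\tau_2}-F^{\tau_1})^2=2E\int_{\tau_1}^{\tau_2}\abs{N_\tau}^2\,d\tau.
\end{equation}
The tensor $S$ will enter through the quantity
\begin{equation}
Q_\tau(F)=\int_\tau^TS_rN_r(F)\,dr,\qquad\text{where } S_r=P_rS(\gamma_r)P_r^{-1}.
\end{equation}
If $F$ is $\Sigma^\sigma$-measurable, which always holds for $\sigma=T$, then $N_r=0$ for $r>\sigma$. Writing $\norm{\cdot}_2$ for the norm of $L^2(\Gamma_{(x,T)})$, we then get from \eqref{eq_isometry} and the Cauchy-Schwarz inequality that
\begin{equation}\label{eq_Qbound}
\big\lVert\sup\nolimits_\tau\abs{Q_\tau(F)}\big\rVert_2\leq K\sqrt{\sigma}\,\norm{F}_2.
\end{equation}
In particular, $N$ and $Q$ depend linearly and continuously on $F\in L^2$.

\subsection{The heat equation with potential}

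The following standard lemma is immediate from linear parabolic theory if $M$ is compact.

\begin{lemma}[Bounded solutions]\label{lem_heat}
For every $V\in C_c^\infty(\M)$ there is a smooth function $w$ on $\M$ such that $\Box w=Vw$ and $w(\cdot,0)=1$, and such that $w$ and $\D w$ are bounded.
\end{lemma}

\begin{proof}
Solve the equation with boundary value $1$ on an exhaustion of $M$ by smooth compact domains. The solutions lie in $[0,e^{T_1\sup\abs{V}}]$ by the maximum principle, and local parabolic estimates give a smooth subsequential limit $w$.

We bound $\D w$ by Bernstein's method. Fix $\chi\in C_c^\infty(\RR;[0,1])$ equal to $1$ near $0$, and let $\eta=\chi(\rho/R)$ with $R\geq1$. By \eqref{eq_commute}, with constants independent of $R$,
\begin{equation*}
\Box(\eta^2\abs{\D w}^2)\leq-2\eta^2\abs{\D^2w}^2+8\eta\abs{\D\eta}\abs{\D w}\abs{\D^2w}+C(\abs{\D w}^2+1)\leq C_1(\abs{\D w}^2+1).
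\end{equation*}
Since $\Box w^2=2Vw^2-2\abs{\D w}^2$, the function $h=\eta^2\abs{\D w}^2+C_1w^2$ satisfies $\Box h\leq C_2$. It equals $C_1w^2$ where $t=0$ or $\eta=0$. The maximum principle on the support of $\eta$ gives $h\leq C_1\sup w^2+C_2T_1$. Now let $R\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

We first prove an identity that holds for every evolving family. We then show that (R1) implies (R2), (R3) and (R4), that each of (R3) and (R4) implies (R5), and that each of (R2) and (R5) implies (R1).

\subsection{The gradient identity}

\begin{theorem}[Gradient identity]\label{thm_identity}
Every cylinder function $F$ satisfies
\begin{align}
N_\tau(F)&=E\big[\Dp_\tau F-Q_\tau(F)\,\big|\,\Sigma^\tau\big]&&\text{for every $x$ and almost every $\tau$,}\label{eq_id1}\\
\D_xE_{(x,T)}F&=E_{(x,T)}\big[\Dp F-Q_0(F)\big]&&\text{weakly on $M$.}\label{eq_id2}
\end{align}
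\end{theorem}

\begin{proof}
\emph{Step 1: exponentials.} Given $V\in C_c^\infty(\M)$, put
\begin{equation*}
G_\tau=\exp\int_0^\tau V(\gamma_r)\,dr,\qquad F=G_T,\qquad \Dp_\tau F:=F\int_\tau^TP_r\D V(\gamma_r)\,dr.
\end{equation*}
The last expression is the analogue of \eqref{eq_pargrad}, and we use it only as notation. Let $w$ be as in Lemma \ref{lem_heat}. By \eqref{eq_ito1},
\begin{equation*}
d\big(G_\tau w(\gamma_\tau)\big)=\ip{G_\tau P_\tau\D w,dW_\tau}.
\end{equation*}
So $G_\tau w(\gamma_\tau)$ is a bounded martingale, and its final value is $F$. We read off that
\begin{equation*}
F^\tau=G_\tau w(\gamma_\tau),\qquad E_{(x,T)}F=w(x,T),\qquad N_\tau=G_\tau P_\tau\D w(\gamma_\tau).
\end{equation*}
This version of $N$ is bounded and continuous, with $N_0=\D_xE_{(x,T)}F$ and $N_T=0$. By \eqref{eq_commute} we have $\Box\D w=V\D w+w\D V-S\D w$. Hence \eqref{eq_ito2} and the product rule show that
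\begin{equation*}
N_\tau+\int_0^\tau\big(F^rP_r\D V-S_rN_r\big)\,dr
\end{equation*}
is a local martingale. It is bounded, so it is a martingale. Comparing its values at $\tau$ and $T$ gives
\begin{equation*}
N_\tau=E\Big[\int_\tau^TF^rP_r\D V\,dr-Q_\tau(F)\,\Big|\,\Sigma^\tau\Big],\qquad 0\leq\tau\leq T.
\end{equation*}
Since $P_r\D V(\gamma_r)$ is $\Sigma^r$-measurable and $r\geq\tau$, we may replace $F^r$ by $F$. This gives \eqref{eq_id1}, and at $\tau=0$ it gives \eqref{eq_id2}.

\medskip
\emph{Step 2: approximation.} The two identities are linear in $F$. They also pass from $F_m$ to $F$ whenever $F_m$ and $\Dp_\tau F_m$ are uniformly bounded and, almost surely for each $x$, converge to $F$ and $\Dp_\tau F$ for $\tau=0$ and for almost every $\tau$. This follows from dominated convergence and the $L^2$-continuity of $N$ and $Q$.

Given $\phi_1,\ldots,\phi_k\in C_c^\infty(M)$ and times $\sigma_1,\ldots,\sigma_k$, apply Step 1 to
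\begin{equation*}
V_m(y,t)=\sum_j\beta_{j,m}(T-t)\,\phi_j(y),
\end{equation*}
where $\beta_{j,m}\in C_c^\infty((0,T))$ is nonnegative, has integral one, and is supported within $1/m$ of $\sigma_j$. By continuity of $X_r$ and $P_r$,
\begin{equation*}
\int_0^TV_m(\gamma_r)\,dr\to\sum_j\phi_j(X_{\sigma_j}),\qquad
\int_\tau^TP_r\D V_m(\gamma_r)\,dr\to\sum_{\sigma_j\geq\tau}P_{\sigma_j}\D\phi_j(\gamma_{\sigma_j}),
\end{equation*}
for $\tau=0$ and for $\tau\notin\{\sigma_1,\ldots,\sigma_k\}$. These integrals are bounded by $\sum_j\sup(\abs{\phi_j}+\abs{\D\phi_j})$. Hence the identities hold for $\exp\sum_j\phi_j(X_{\sigma_j})$.

Any $u_j\in C_c^\infty(M)$ can be written as $c(e^{\phi_j}-1)$, with $c>\sup\abs{u_j}$ and $\phi_j=\log(1+u_j/c)\in C_c^\infty(M)$. So by linearity the identities hold for products $u_1(X_{\sigma_1})\cdots u_k(X_{\sigma_k})$. Finally, every $u\in C_c^\infty(M^k)$ is a uniform $C^1$-limit of finite sums of such products, by a partition of unity and the Weierstrass approximation theorem.
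\end{proof}

By \eqref{eq_isometry} and \eqref{eq_Qbound}, both identities persist under the limits that define $\cD_J$ and $\cD$. Thus \eqref{eq_id1} holds for all $F\in\cD_J$ and almost every $\tau\in J$, and \eqref{eq_id2} holds for all $F\in\cD$.

\subsection{The gradient estimate and the martingale estimate}

\begin{proof}[Proof of (R1)$\Rightarrow$(R2) and (R1)$\Rightarrow$(R3)]
If $S=0$, then $Q=0$, and the identities become
\begin{equation}\label{eq_exact}
\D_xE_{(x,T)}F=E_{(x,T)}\Dp F,\qquad\qquad N_\tau(F)=E\big[\Dp_\tau F\,\big|\,\Sigma^\tau\big].
\end{equation}
The first gives (R2). The second, together with \eqref{eq_isometry}, gives
\begin{equation}\label{eq_pointwise}
\frac{d[F^\bullet]_\tau}{d\tau}\leq2\Big(E\big[\abs{\Dp_\tau F}\,\big|\,\Sigma^\tau\big]\Big)^2,
\end{equation}
and (R3) follows by Jensen's inequality.
\end{proof}

\begin{remark}\label{rem_pointwise}
For a cylinder function, $\Dp_\tau F$ is a left continuous step function of $\tau$. Then \eqref{eq_exact} shows that $[F^\bullet]_\tau$ is piecewise $C^1$, and that (R3) holds at every $\tau>0$, with the derivative taken from the left at evaluation times. It also holds at $\tau=0$, once the constant $X_0=x$ has been substituted into $F$.
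\end{remark}

\subsection{The log-Sobolev inequality and the spectral gap}\label{sec_logsob}

We first put the left hand side of (R4) in a form suited to limits. Let $a=(F^2)^{\tau_2}$ and $b=(F^2)^{\tau_1}$, and let $\Phi(a,b)=a\log(a/b)-a+b\geq0$, extended to $[0,\infty)^2$ by lower semicontinuity. Since $b=E[a\,|\,\Sigma^{\tau_1}]$, we have $a=0$ almost surely on $\{b=0\}$, and
\begin{equation*}
a\log a-b\log b-\Phi(a,b)=(a-b)(1+\log b)
\end{equation*}
integrates to zero over each set $\{1/m\leq b\leq m\}$. So the left hand side of (R4) equals $E\Phi(a,b)$ whenever it is defined, and we take $E\Phi(a,b)$ as its meaning in general.

By Fatou's lemma, $E\Phi(a,b)$ is lower semicontinuous under $L^1$-convergence of $F^2$. Hence (R4), like (R5), is preserved under limits in $\cD_J$. Both the cylinder functions and the domain of $\cL_{\tau_1,\tau_2}$ are dense in $\cD_J$, so it suffices to verify either inequality on one of these two classes.

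\begin{proof}[Proof of (R1)$\Rightarrow$(R4)]
We follow \cite{CHL}. Let $F$ be a cylinder function, and let $G=F^2+\delta$ with $\delta>0$. By \eqref{eq_exact} and the Cauchy-Schwarz inequality,
\begin{equation*}
\abs{N_\tau(G)}^2=4\,\big|E[F\,\Dp_\tau F\,|\,\Sigma^\tau]\big|^2\leq4\,G^\tau E\big[\abs{\Dp_\tau F}^2\,\big|\,\Sigma^\tau\big].
\end{equation*}
The martingale $G^\tau$ is bounded and at least $\delta$, so It\^o's formula gives
\begin{equation*}
E\left[G^{\tau_2}\log G^{\tau_2}-G^{\tau_1}\log G^{\tau_1}\right]=E\int_{\tau_1}^{\tau_2}\frac{\abs{N_\tau(G)}^2}{G^\tau}\,d\tau\leq4\,\cE_J(F).
\end{equation*}
Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of (R3)$\Rightarrow$(R5) and (R4)$\Rightarrow$(R5)]
For the first implication, integrate (R3) over $J$ and use \eqref{eq_isometry}. For the second, apply (R4) to $1+\delta F$, where $F$ is a cylinder function. Then $\Phi(a,b)=2\delta^2(F^{\tau_2}-F^{\tau_1})^2+O(\delta^3)$ uniformly, and the right hand side is $4\delta^2\cE_J(F)$. Divide by $2\delta^2$ and let $\delta\to0$.
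\end{proof}

\subsection{Recovering the flow equation}\label{sec_converse}

\begin{proof}[Proof of (R2)$\Rightarrow$(R1) and (R5)$\Rightarrow$(R1)]
Fix $T>0$ and $f\in C_c^\infty(M)$. For Brownian motion started at $(x,T)$, put
\begin{equation*}
f_\sigma=f(X_\sigma),\qquad Z_\sigma=P_\sigma\D f(\gamma_\sigma),\qquad v=Z_0=\D f(x,T).
\end{equation*}
The process $Z$ is bounded and continuous, and $\Dp_\tau f_\sigma=Z_\sigma$ for $\tau\leq\sigma$. For $\sigma\in(0,T]$ define
\begin{equation}\label{eq_Nsigma}
N^\sigma_\tau=E\big[Z_\sigma-Q_\tau(f_\sigma)\,\big|\,\Sigma^\tau\big],\qquad0\leq\tau\leq\sigma.
\end{equation}
By \eqref{eq_id1}, this equals $N_\tau(f_\sigma)$ for almost every $\tau\leq\sigma$. We have $N_\tau^\sigma\to N_0^\sigma$ in $L^2$ as $\tau\to0$, because $Q_\tau\to Q_0$ in $L^2$ and because conditional expectations are $L^2$-continuous in $\tau$ by \eqref{eq_isometry}. Moreover, by \eqref{eq_Qbound},
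\begin{equation}\label{eq_short}
\sup_{\tau\leq\sigma}\norm{N^\sigma_\tau-v}_2\leq\norm{Z_\sigma-v}_2+K\sqrt\sigma\,\sup\abs{f}\longrightarrow0\qquad\text{as }\sigma\to0.
\end{equation}

We claim that either hypothesis implies, for almost every $x$ and all rational $\lambda$ and $\sigma\in(0,T]$, that
\begin{equation}\label{eq_lambda}
\abs{N_0^\sigma+\lambda v}^2\leq E\abs{Z_\sigma+\lambda v}^2.
\end{equation}
If (R2) holds, apply it to $F=f_\sigma+\lambda f_0$, and use \eqref{eq_id2} and the Cauchy-Schwarz inequality.\footnote{To be sure of square integrability for $\Gamma_T$, multiply $F$ by $\eta(X_0)$ with $\eta\in C_c^\infty(M)$. This changes neither side of (R2) in the interior of $\{\eta=1\}$, and countably many such sets cover $M$.} If (R5) holds, apply it to $F=f_\sigma+\lambda f_\eps$ on $J=[0,\eps]$, where $0<\eps<\sigma$. By \eqref{eq_isometry} this gives
\begin{equation*}
\frac1\eps\int_0^\eps E\abs{N_\tau^\sigma+\lambda N_\tau^\eps}^2\,d\tau\leq E\abs{Z_\sigma+\lambda Z_\eps}^2.
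\end{equation*}
Letting $\eps\to0$ and using \eqref{eq_short} for $N^\eps$, we again obtain \eqref{eq_lambda}.

The terms in \eqref{eq_lambda} that are quadratic in $\lambda$ cancel. What remains is
\begin{equation*}
0\leq E\abs{Z_\sigma}^2-\abs{N_0^\sigma}^2+2\lambda\ip{EZ_\sigma-N_0^\sigma,v}.
\end{equation*}
Letting $\lambda\to\pm\infty$, we see that the coefficient of $\lambda$ is zero. By \eqref{eq_Nsigma} we have $EZ_\sigma-N_0^\sigma=EQ_0(f_\sigma)$, and therefore
\begin{equation*}
\frac1\sigma\int_0^\sigma E\ip{S_\tau N_\tau^\sigma,v}\,d\tau=0.
\end{equation*}
Now let $\sigma\to0$. Since $S_\tau$ is bounded and continuous in $\tau$, \eqref{eq_short} gives $\ip{S\D f,\D f}(x,T)=0$. This holds for almost every $x$, and so for every $x$ by continuity. As $f$ and $T>0$ were arbitrary and $S$ is symmetric and continuous, $S=0$ on $\M$. This completes the proof of Theorem \ref{thm_main}.
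\end{proof}

\begin{remark}
The converse needs its hypothesis only for a dense set of times $T$. It also uses (R2) only through the weaker estimate $\abs{\D_xE_{(x,T)}F}^2\leq E_{(x,T)}\abs{\Dp F}^2$. Hence this estimate and \eqref{eq_pointwise}, which are the variants (R2') and (R3') of \cite{HN1}, are equivalent to (R1) as well.
\end{remark}

\appendix

\section{Closability of the gradients}\label{app}

In \cite{HN1} closability is deduced from a separate integration by parts theorem. We check here that it follows from Theorem \ref{thm_identity}, whose proof did not involve the closures.

\begin{proposition}[Closability]
For any family as in Theorem \ref{thm_main}, the operator $F\mapsto(\Dp_\tau F)_{\tau\in J}$ is closable in $L^2(\Gamma_{(x,T)})$, and the operator $\Dp$ is closable in $L^2(\Gamma_T)$.
\end{proposition}

\begin{proof}
In either case, let $F_m$ be cylinder functions that tend to $0$ in $L^2$ and whose gradients tend to some $Y$ in $L^2$. Let $G$ be a cylinder function. Then $GF_m\to0$, and by the product rule the gradients of $GF_m$ tend to $GY$. Apply Theorem \ref{thm_identity} to $GF_m$ and pass to the limit, using \eqref{eq_isometry} and \eqref{eq_Qbound}. In the first case, the expectation of \eqref{eq_id1} gives $E[GY_\tau]=0$ for almost every $\tau\in J$. In the second case, \eqref{eq_id2} gives $E_{(x,T)}[GY]=0$ for almost every $x$.

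There is a countable set of cylinder functions that is dense in every $L^2(\Gamma_{(x,T)})$: take rational evaluation times, and for each $k$ a countable uniformly dense subset of $C_c^\infty(M^k)$. Letting $G$ range over this set, we conclude that $Y=0$.
\end{proof}

\end{document}
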